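# A short proof that neither polyconvexity nor true-stress-true-strain monotonicity ensures a monotone Cauchy stress response

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wollner, Holzapfel and Neff proved that a polyconvex isotropic energy can have a non-monotone Cauchy stress in unconstrained uniaxial extension. They also proved that an energy satisfying true-stress-true-strain monotonicity (TSTS-M$^{++}$) can have a non-monotone Cauchy shear stress in simple shear. We give short, elementary proofs of both statements, for their energies and their full parameter ranges. The uniaxial problem is solved in closed form by taking the ratio of axial to transverse stretch as the parameter. TSTS-M$^{++}$ is verified by differentiating a scalar function along a line and completing a square. The same differentiation proves their general invariant-based criterion for TSTS-M$^{++}$.

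## 1. Introduction

Truesdell (1956) called the search for reasonable restrictions on a strain-energy function $W$ the 'Hauptproblem' of finite elasticity. We consider two such restrictions for compressible isotropic solids.

The first is polyconvexity, cf. (Ball, 1976). It asks that $W(\mathbf F)=\mathcal P(\mathbf F,\operatorname{Cof}\mathbf F,\det\mathbf F)$ for a convex function $\mathcal P$ on $\mathbb R^{3\times3}\times\mathbb R^{3\times3}\times(0,\infty)$.

The second goes back to Leblond (1992) and concerns the Cauchy stress $\boldsymbol\sigma=\widehat{\boldsymbol\sigma}(\mathbf X)$ as a function of the Hencky strain $\mathbf X=\log\mathbf V$. It reads

$$
\langle \mathrm D\widehat{\boldsymbol\sigma}(\mathbf X).\mathbf H,\mathbf H\rangle>0\qquad\forall\,\mathbf X\in\mathrm{Sym}(3)\quad\forall\,\mathbf H\in\mathrm{Sym}(3)\setminus\{\mathbf 0\}.\tag{TSTS-M$^{++}$}
$$

Polyconvexity makes the shear stress monotone in simple shear, and TSTS-M$^{++}$ makes the axial stress monotone in unconstrained uniaxial extension. Answering two challenge questions of Neff and co-workers, Wollner et al. (2025, Props. 5.7 & 5.16) showed that neither condition controls the other experiment.

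**Main theorem.** *There are smooth, objective, isotropic energies on $\mathrm{GL}^+(3)$, each with a stress-free reference state and positive infinitesimal shear and bulk moduli, of the following two kinds.*

1. *$W$ is polyconvex, but its Cauchy stress in unconstrained uniaxial extension is non-monotone.*
2. *$W$ satisfies TSTS-M$^{++}$, but its Cauchy shear stress in simple shear is non-monotone.*

The original proof of the first part treats the transverse stretch implicitly. It uses the implicit function theorem, Descartes' rule of signs for real exponents, and a limit analysis of the implicit solution. The second part rests on an invariant-based criterion for TSTS-M$^{++}$, cf. (Wollner et al., 2025, Theo. 4.4). That criterion is derived from spectral representations of two fourth-order tensors, with a separate discussion of repeated stretches. It is then checked with the help of a non-linear differential equation.

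We need none of these steps. The first part follows from an explicit formula for the whole loading path. The second follows from a sum of three non-negative terms and does not pass through the invariant-based criterion. Since that criterion is of independent interest, we reprove it as well.

The energies in Propositions 4.1 and 4.4 are those of Wollner et al. (2025), and several of our tools are also known. The convexity of $\log\operatorname{tr}\exp$ is classical, cf. (Davis, 1957) and (Carlen, 2010). We include a power-series proof of the strict form that we need. Obtaining TSTS-M$^{++}$ by exponentiating an energy and estimating the resulting quadratic form goes back at least to Neff et al. (2015, Sect. 4). Exponentiation has since produced energies that satisfy both conditions at once, cf. (Bai et al., 2026) and the work of Bai et al. and Xie et al. cited there. Related recent results concern the reduction of monotonicity to principal values (Voss et al., 2026) and the incompressible case (Wollner et al., 2026). Our contribution is the shorter argument, together with the sharp parameter ranges and two further examples that come out of it.

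Sect. 2 collects the basic formulas. Sect. 3 reduces TSTS-M$^{++}$ to a scalar inequality and proves the invariant-based criterion. The main theorem is proved in Sect. 4, and Sect. 5 concludes.

## 2. Isotropic hyperelasticity

For $\mathbf F\in\mathrm{GL}^+(3)$ let $\mathbf B=\mathbf F\mathbf F^{\mathrm T}=\mathbf V^2$ and $\mathbf X=\log\mathbf V$. Then

$$
\mathbf B=\exp(2\mathbf X),\qquad \|\mathbf F\|^2=\operatorname{tr}\exp(2\mathbf X),\qquad J=\det\mathbf F=e^{\operatorname{tr}\mathbf X}.\tag{2.1}
$$

We use one standard result, cf. (Richter, 1948) and (Hill, 1968). If an objective, isotropic, continuously differentiable energy is written as $W(\mathbf F)=\widehat W(\mathbf X)$, then its Cauchy stress is

$$
\widehat{\boldsymbol\sigma}(\mathbf X)=e^{-\operatorname{tr}\mathbf X}\,\mathrm D\widehat W(\mathbf X).\tag{2.2}
$$

To evaluate it, we note from (2.1) that

$$
\mathrm D_{\mathbf X}\|\mathbf F\|=\frac{\mathbf B}{\|\mathbf F\|},\qquad \mathrm D_{\mathbf X}J=J\,\mathbb 1.\tag{2.3}
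$$

An energy *linearizes properly* if

$$
\widehat{\boldsymbol\sigma}(\mathbf X)=2\mu\operatorname{dev}\mathbf X+\kappa(\operatorname{tr}\mathbf X)\mathbb 1+O(\|\mathbf X\|^2)\qquad\text{with}\quad\mu>0,\ \kappa>0.\tag{2.4}
$$

This includes the absence of stress in the reference state. In each example, the moduli are read off by inserting the first-order expansions

$$
\mathbf B\approx\mathbb 1+2\mathbf X,\qquad \|\mathbf F\|\approx\sqrt3\,\big(1+\tfrac13\operatorname{tr}\mathbf X\big),\qquad J\approx1+\operatorname{tr}\mathbf X.\tag{2.5}
$$

## 3. Sufficient conditions for TSTS-M$^{++}$

Fix $\mathbf X,\mathbf H\in\mathrm{Sym}(3)$ and put $h=\operatorname{tr}\mathbf H$. For a function of the Hencky strain, a prime denotes the derivative at $t=0$ along the line $\mathbf X+t\mathbf H$. By (2.2),

$$
\langle\widehat{\boldsymbol\sigma}(\mathbf X+t\mathbf H),\mathbf H\rangle=e^{-\operatorname{tr}\mathbf X-th}\,\frac{\mathrm d}{\mathrm dt}\widehat W(\mathbf X+t\mathbf H).
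$$

If $\widehat W$ is twice continuously differentiable, one more derivative gives

$$
J\,\langle\mathrm D\widehat{\boldsymbol\sigma}.\mathbf H,\mathbf H\rangle=\widehat W''-h\,\widehat W'.\tag{3.1}
$$

For $\widehat W=e^g$, the right-hand side is $e^g(g''+g'^2-hg')$. Completing the square,

$$
J\,\langle\mathrm D\widehat{\boldsymbol\sigma}.\mathbf H,\mathbf H\rangle=e^g\Big(g''-\frac{h^2}{4}+\Big(g'-\frac h2\Big)^2\Big).\tag{3.2}
$$

Thus $e^g$ satisfies TSTS-M$^{++}$ whenever $g''>h^2/4$ for all $\mathbf X$ and all $\mathbf H\ne\mathbf 0$.

**Lemma 3.1.** *Let $\mathbf A,\mathbf H\in\mathrm{Sym}(3)$ and $\ell(t)=\log\operatorname{tr}\exp(\mathbf A+t\mathbf H)$. Then $\ell''(0)\ge0$, with equality exactly when $\mathbf H$ is a multiple of $\mathbb 1$.*

**Proof.** Replacing $\mathbf A$ by $\mathbf A+a\mathbb 1$ and $\mathbf H$ by $\mathbf H+b\mathbb 1$ adds $a+bt$ to $\ell$, which does not affect the claim. We may therefore assume that $\mathbf A$ is positive definite and that $\ell'(0)=0$. The entire function

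$$
f(t)=e^{\ell(t)}=\sum_{n\ge0}\frac{\operatorname{tr}\big((\mathbf A+t\mathbf H)^n\big)}{n!}
$$

then satisfies $f''(0)=f(0)\,\ell''(0)$. The coefficient of $t^2$ in $\operatorname{tr}\big((\mathbf A+t\mathbf H)^n\big)$ is a sum of terms of the form

$$
\operatorname{tr}(\mathbf A^p\mathbf H\mathbf A^q\mathbf H)=\|\mathbf A^{p/2}\mathbf H\mathbf A^{q/2}\|^2\ge0 .
$$

Keeping only $n=2$ gives $f''(0)\ge\|\mathbf H\|^2$. Hence $\ell''(0)>0$ unless the shifted $\mathbf H$ vanishes, and in that case $\ell$ is constant. □

Consider the invariants $K_1=\|\mathbf F\|$, $K_2=\|\operatorname{Cof}\mathbf F\|=J\|\mathbf F^{-1}\|$ and $K_3=J$. Their logarithms $k_i=\log K_i$ are

$$
k_1=\tfrac12\log\operatorname{tr}\exp(2\mathbf X),\qquad k_2=\operatorname{tr}\mathbf X+\tfrac12\log\operatorname{tr}\exp(-2\mathbf X),\qquad k_3=\operatorname{tr}\mathbf X.
$$

By Lemma 3.1,

$$
k_1''\ge0\quad\text{and}\quad k_2''\ge0,\qquad\text{both strictly unless }\mathbf H\in\mathbb R\mathbb 1.\tag{3.3}
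$$

This is all that Sect. 4 requires. It also yields the general criterion.

**Theorem 3.2** (Wollner et al., 2025, Theo. 4.4). *Let $W(\mathbf F)=\Psi(K_1,K_2,K_3)$ with $\Psi$ twice continuously differentiable. Denote partial derivatives of $\Psi$ by subscripts and set*

$$
\mathbf M=\begin{bmatrix}K_1^2\Psi_{11}+K_1\Psi_1&K_1K_2\Psi_{12}&K_1K_3\Psi_{13}-\frac12K_1\Psi_1\\ &K_2^2\Psi_{22}+K_2\Psi_2&K_2K_3\Psi_{23}-\frac12K_2\Psi_2\\ \mathrm{sym.}&&K_3^2\Psi_{33}\end{bmatrix},\qquad \boldsymbol v=\begin{bmatrix}1\\2\\3\end{bmatrix}.
$$

*Suppose that, at every deformation, $\Psi_1$ and $\Psi_2$ are non-negative and not both zero, $\mathbf M$ is positive semi-definite, and $\langle\boldsymbol v,\mathbf M\boldsymbol v\rangle>0$. Then $W$ satisfies TSTS-M$^{++}$.*

**Proof.** Let $\boldsymbol x=(k_1',k_2',k_3')$. We have $K_i'=K_ix_i$, $K_i''=K_i(x_i^2+k_i'')$, $x_3=h$ and $k_3''=0$. The chain rule gives

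$$
\begin{aligned}
\widehat W''-h\widehat W'&=\sum_{i,j}K_iK_j\Psi_{ij}\,x_ix_j+\sum_iK_i\Psi_i\,\big(x_i^2-x_ix_3+k_i''\big)\\
&=\langle\boldsymbol x,\mathbf M\boldsymbol x\rangle+K_1\Psi_1k_1''+K_2\Psi_2k_2''.
\end{aligned}
$$

All three terms are non-negative. If $\mathbf H\notin\mathbb R\mathbb 1$, one of the last two is positive by (3.3). If $\mathbf H=b\mathbb 1$ with $b\neq0$, then $\boldsymbol x=b\boldsymbol v$ and the first is positive. The claim follows from (3.1). □

## 4. The two challenge questions

Propositions 4.1 and 4.4 prove the two parts of the main theorem. The remarks are not needed for the proof.

### 4.1. Unconstrained uniaxial extension

Here $\mathbf F=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ with positive entries. The axial stretch $\lambda_1$ is prescribed, and the lateral faces are free of traction, so that $\sigma_{22}=\sigma_{33}=0$.

**Proposition 4.1.** *Let $-\frac13<\alpha<1$ and*

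$$
W(\mathbf F)=\sqrt3\,\|\mathbf F\|+\frac{J^{-\alpha}-1}{\alpha},\tag{4.1}
$$

*where the last term means $-\log J$ if $\alpha=0$. Then $W$ is polyconvex and linearizes properly, with $\mu=1$ and $\kappa=\alpha+\frac13$. For each $\lambda_1>0$ the uniaxial problem has exactly one solution. Its stress $\sigma_{11}$ vanishes at $\lambda_1=1$, is positive for $\lambda_1>1$, and tends to zero as $\lambda_1\to\infty$. In particular, it is non-monotone in extension.*

**Proof.** The first term of (4.1) is a norm of $\mathbf F$. The second is a function of $J$ with second derivative $(1+\alpha)J^{-\alpha-2}>0$. So $W$ is polyconvex. By (2.2) and (2.3),

$$
J\boldsymbol\sigma=\frac{\sqrt3}{\|\mathbf F\|}\,\mathbf B-J^{-\alpha}\mathbb 1,\tag{4.2}
$$

and (2.5) gives the stated moduli.

By (4.2), $\sigma_{22}=\sigma_{33}$ forces $\lambda_2=\lambda_3$. In place of $(\lambda_1,\lambda_2)$, we use the coordinates $r=\lambda_1/\lambda_2$ and $J=r\lambda_2^3$. With $q=\sqrt{(r^2+2)/3}$ we have $\|\mathbf F\|=\sqrt3\,q\lambda_2$. Therefore

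$$
\sigma_{22}=0\quad\Longleftrightarrow\quad\lambda_2=q\,J^{-\alpha}\quad\Longleftrightarrow\quad J^{1+3\alpha}=rq^3,
$$

where the last step consists in cubing and multiplying by $r$. Since $B_{11}=r^2B_{22}$, the solutions are exactly

$$
J=(rq^3)^{\frac1{1+3\alpha}},\qquad \lambda_1=(r^2J)^{1/3},\qquad \sigma_{11}=\frac{r^2-1}{J^{1+\alpha}}=\frac{r^2-1}{(rq^3)^{c}},\qquad r>0,\tag{4.3}
$$

with $c=\frac{1+\alpha}{1+3\alpha}$.

As $r$ runs from $0$ to $\infty$, both $J$ and $\lambda_1$ increase strictly from $0$ to $\infty$, and $r=1$ gives $\lambda_1=1$. This proves existence, uniqueness and the sign of $\sigma_{11}$. Finally, $rq^3$ grows like $r^4$, and $\alpha<1$ means $c>\frac12$. Hence $\sigma_{11}=O(r^{2-4c})\to0$. □

**Remark 4.2.** Wollner et al. (2025) treat $0\le\alpha<1$. The range in Proposition 4.1 cannot be enlarged. For $\alpha\le-\frac13$ the bulk modulus is not positive. For every $\alpha>-\frac13$ formula (4.3) is valid, and for $r>1$ it gives

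$$
\frac{\mathrm d\log\sigma_{11}}{\mathrm d\log r}=\frac{2r^2}{r^2-1}-c\,\Big(1+\frac{3r^2}{r^2+2}\Big).
$$

The first term decreases from $\infty$ to $2$, and the subtracted term increases to $4c$. So the tensile stress has exactly one maximum if $\alpha<1$, and it is strictly increasing if $\alpha\geq1$.

**Remark 4.3.** If any example will do, one can use the power-law transverse stretch of the neo-Hookean material of Blatz and Ko (1962). The energy

$$
W=\tfrac12\|\mathbf F\|^2-\tfrac53J^{3/5}
$$

is polyconvex and has $J\boldsymbol\sigma=\mathbf B-J^{3/5}\mathbb 1$, so $\mu=1$ and $\kappa=\frac1{15}$. The lateral conditions give $\lambda_2=\lambda_3=\lambda_1^{3/4}$. Hence $\sigma_{11}=\lambda_1^{-1/2}-\lambda_1^{-1}$, which peaks at $\lambda_1=4$. Unlike (4.1) with $\alpha\geq0$, this energy does not blow up as $J\to0$.

### 4.2. Simple shear

Here $\mathbf F=\mathbb 1+\gamma\,\boldsymbol e_1\otimes\boldsymbol e_2$, so that $J=1$, $\|\mathbf F\|^2=3+\gamma^2$ and $B_{12}=\gamma$.

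**Proposition 4.4.** *Let $0<\alpha<1$, $\beta>\frac18$ and*

$$
W(\mathbf F)=\|\mathbf F\|^\alpha J^{-\alpha/3}\exp(\beta\log^2J).\tag{4.4}
$$

*Then $W$ satisfies TSTS-M$^{++}$ and linearizes properly, with $\mu=3^{\alpha/2-1}\alpha$ and $\kappa=2\cdot3^{\alpha/2}\beta$. Its shear stress $\sigma_{12}$ is odd in $\gamma$, is positive for $\gamma>0$, and tends to zero as $\gamma\to\infty$. In particular, it is non-monotone.*

**Proof.** We have $\widehat W=e^g$ with $g=\alpha k_1-\frac\alpha3\operatorname{tr}\mathbf X+\beta(\operatorname{tr}\mathbf X)^2$, so $g''=\alpha k_1''+2\beta h^2$. By (3.2),

$$
J\,\langle\mathrm D\widehat{\boldsymbol\sigma}.\mathbf H,\mathbf H\rangle=e^g\Big(\alpha k_1''+\Big(2\beta-\frac14\Big)h^2+\Big(g'-\frac h2\Big)^2\Big).\tag{4.5}
$$

The three terms are non-negative. The first is positive if $\mathbf H\notin\mathbb R\mathbb 1$, by (3.3). The second is positive if $\mathbf H$ is a non-zero multiple of $\mathbb 1$. This is TSTS-M$^{++}$.

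By (2.2) and (2.3),

$$
\boldsymbol\sigma=\frac{e^g}{J}\Big(\frac{\alpha}{\|\mathbf F\|^2}\,\mathbf B+\Big(2\beta\log J-\frac\alpha3\Big)\mathbb 1\Big),
$$

and (2.5) gives the stated moduli. In simple shear this becomes

$$
\sigma_{12}=\alpha\gamma\,(3+\gamma^2)^{\alpha/2-1},
$$

which has the stated properties because $0<\alpha<1$. □

**Remark 4.5.** These bounds are sharp as well. Proper linearization requires $\alpha,\beta>0$. The derivative of $\sigma_{12}$ has the sign of $3-(1-\alpha)\gamma^2$, so the response is monotone for $\alpha\ge1$. If $0<\beta\le\frac18$, take $\mathbf H=\mathbb 1$ and $\operatorname{tr}\mathbf X=1/(4\beta)$. Then $k_1''=0$ and $g'=\frac32=\frac h2$, so (4.5) is not positive.

**Remark 4.6.** If any example will do, even Lemma 3.1 can be dropped. Take the exponential of a quadratic Hencky energy,

$$
\widehat W=e^g,\qquad g=\tfrac1{20}\|\mathbf X\|^2+\tfrac18(\operatorname{tr}\mathbf X)^2 .
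$$

It has $\mu=\frac1{20}$ and $\kappa=\frac{17}{60}$. Since $g''-h^2/4=\|\mathbf H\|^2/10$, it satisfies TSTS-M$^{++}$ by (3.2). In simple shear with $\gamma=2\sinh s$, the principal stretches are $e^{s}$, $e^{-s}$ and $1$, so $W=e^{s^2/10}$. The shear stress is

$$
\sigma_{12}=\frac{\mathrm dW}{\mathrm d\gamma}=\frac{s\,e^{s^2/10}}{10\cosh s}.
$$

Its logarithmic derivative $1/s+s/5-\tanh s$ is positive for small $s>0$ and equals $0.9-\tanh2<0$ at $s=2$. So the response is non-monotone.

## 5. Conclusion

Both counterexamples of Wollner et al. (2025) can be verified with one-variable calculus. The uniaxial response is the explicit curve (4.3), and TSTS-M$^{++}$ is visible from the three terms of (4.5). The only fact about matrix functions needed beyond first derivatives is Lemma 3.1, which also gives the invariant-based criterion. The thresholds $\alpha=1$ and $\beta=\frac18$ of the original examples turn out to be exact.

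## Appendix A. Notation

$\mathrm{GL}^+(3)$ is the set of real $3\times3$ matrices with positive determinant, and $\mathrm{Sym}(3)$ is the set of symmetric ones. We write $\mathbb 1$ for the identity, $\langle\mathbf X,\mathbf Y\rangle=\operatorname{tr}(\mathbf X\mathbf Y^{\mathrm T})$, $\|\mathbf X\|^2=\langle\mathbf X,\mathbf X\rangle$, $\operatorname{dev}\mathbf X=\mathbf X-\frac13(\operatorname{tr}\mathbf X)\mathbb 1$ and $\operatorname{Cof}\mathbf F=(\det\mathbf F)\mathbf F^{-\mathrm T}$. The symbol $\mathrm D$ denotes the derivative on $\mathrm{Sym}(3)$. For a scalar function it is identified with the gradient, and $\mathrm D\widehat{\boldsymbol\sigma}.\mathbf H$ is the derivative of $\widehat{\boldsymbol\sigma}$ in the direction $\mathbf H$. Additive constants in $W$ do not affect the stress and are ignored.
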